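\documentclass[oneside,reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}{Problem}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Cyl}{\mathbf{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}{\overline}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title[Subsonic nozzle flows without truncation]
{Subsonic Flows in a Multi-Dimensional Nozzle:\\ A Proof without Truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Du, Xin and Yan on subsonic
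potential flows in an infinitely long nozzle of dimension $n\geq 2$:
a unique uniformly subsonic flow exists for each mass flux below a
critical value, its maximal speed takes all subsonic values, and it
becomes uniform at asymptotically cylindrical ends. The density law is
not modified and the nozzle is not cut off. One weighted $L^2$ estimate
gives both the uniqueness and the invertibility of the linearized
problem. The inverse function theorem then produces a curve of flows
issuing from the state of rest, and a scaling argument shows that this
curve ends only when the maximal speed tends to the sonic value.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the steady irrotational motion of a
compressible gas through an infinitely long nozzle
$\Omega\subset\R^n$, $n\geq2$. Our aim is a short proof of the
existence and uniqueness theorem of Du, Xin and Yan \cite{DXY}.

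The density $\rho$ and the velocity $u$ of a steady isentropic gas obey
the Euler equations
\begin{equation}\label{euler}
\Div(\rho u)=0,\qquad \Div(\rho u\otimes u)+\nabla p=0 .
\end{equation}
The pressure law $p=p(\rho)$ is smooth, with $p'>0$ and $p''>0$ for
$\rho>0$. For a potential flow $u=\nabla\varphi$, the momentum equation
integrates to Bernoulli's law
\begin{equation}\label{bernoulli}
\tfrac12|\nabla\varphi|^2+h(\rho)=\text{const},\qquad
h'(\rho)=p'(\rho)/\rho .
\end{equation}
We fix the constant. The density is then a function
$\rho(|\nabla\varphi|^2)$, and what remains of \eqref{euler} is
\begin{equation}\label{potential}
\Div\big(\rho(|\nabla\varphi|^2)\nabla\varphi\big)=0 .
\end{equation}
This equation is elliptic exactly where the flow is \emph{subsonic},
that is, where $|u|$ is less than the sound speed
$c(\rho)=\sqrt{p'(\rho)}$.

The classical theory of \eqref{potential} concerns flows past a body.
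The plane case was treated by Shiffman \cite{Shiffman} and Bers
\cite{Bers54}, and higher dimensions by Finn and Gilbarg \cite{FG} and
Dong and Ou \cite{DO}. The corresponding question for nozzles goes back
to Bers' survey \cite{Bers}. Write $x=(x',x_n)$, let
$S_t=\{x':(x',t)\in\Omega\}$, and let $\nu$ be the outer unit normal of
$\Omega$.

\begin{problem}\label{op}
Given a mass flux $m\geq0$, find $\varphi$ with
\begin{equation}\label{nozzle}
\left\{\begin{aligned}
&\Div\big(\rho(|\nabla\varphi|^2)\nabla\varphi\big)=0
 &&\text{in }\Omega,\\
&\partial_\nu\varphi=0&&\text{on }\partial\Omega,\\
&\int_{S_t}\rho(|\nabla\varphi|^2)\,\partial_n\varphi\,dx'=m
 &&\text{for }t\in\R,\\
&|\nabla\varphi|<c(\rho)&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
\end{problem}

By the divergence theorem, the flux through a curved cross section is
then also $m$.

Xie and Xin solved Problem \ref{op} for plane \cite{XX1} and axially
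symmetric \cite{XX2} nozzles by means of a stream function. The general
case is due to Du, Xin and Yan \cite{DXY}. They modify the density law
near the sonic speed and minimize an energy on finite pieces of the
nozzle. To remove these two truncations they prove, in turn, an averaged
energy bound, $H^2$ regularity, a local energy bound, a gradient bound by
interior and boundary Moser iterations, and a H\"older estimate for the
gradient in special boundary coordinates. A sequence of modified density
laws then leads to the critical flux. The later proofs for general
nozzles that we know follow this scheme; see Ma and Xie \cite{MX}, who
admit an obstacle and also obtain convergence rates at the far fields.

Here we work with the true equation in the whole nozzle, and follow the
solution as $m$ increases from $0$. Along this curve the velocity is of
class $C^{1,\alpha}$ and subsonic by construction. So there is no
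nonlinear weak solution whose regularity must be improved, and no
gradient bound to prove. Two things are left to show.

First, the linearized problem has to be invertible in spaces of bounded,
non-decaying fields. This follows from Lemma \ref{lem-weight}, which says
that gradients and solenoidal fields of zero flux are almost orthogonal
with respect to a slowly varying weight. The same lemma gives the
uniqueness. Second, the curve must not end while the speed stays away
from the sonic value. This follows from a scaling argument (Lemma
\ref{lem-apriori}), in which the wall becomes flat and disappears by
reflection. From elliptic theory we quote only the linear Schauder theory
and the Liouville theorem for linear equations in $\R^n$. The latter is
an immediate consequence of De Giorgi's interior estimate, which is
quoted in \cite{DXY} as well. No result of \cite{DXY} is used.

The individual devices have precedents. The cancellation due to zero
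flux appears in the uniqueness proof of \cite{DXY}. It is combined with
exponential weights and the Poincar\'e inequality on cross sections in
\cite[Section 3.1]{MX}, in the tradition of Saint-Venant's principle, to
derive decay rates. The passage from weighted to uniformly local
estimates, and the Helmholtz projection in uniformly local spaces, are
familiar from the Navier--Stokes equations in a strip; see Anthony and
Zelik \cite{AZ}, where the pressure is corrected in the same way as our
test function. The deduction of regularity from a Liouville theorem is
an old principle; see Giaquinta, Ne\v cas, John and Star\'a \cite{GNJS}.
Section \ref{sec-far} is a version of the translation argument of
\cite{DXY}. Our contribution is to combine these devices into a
continuation argument which replaces the variational construction and
its chain of estimates.

The hypotheses on the nozzle are those of \cite{DXY}.

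\medskip
{\bf Basic assumptions on $\Omega$.} Let $0<\alpha<1$, let $B$ be the
unit ball of $\R^{n-1}$, and let $\Cyl=B\times\R$. There are a
$C^{2,\alpha}$ diffeomorphism $T:\cl\Omega\to\cl\Cyl$ and a constant $K$
such that
\begin{equation}\label{H}
\left\{\begin{aligned}
&T(\partial\Omega)=\partial\Cyl,\qquad
 T(S_t\times\{t\})=B\times\{t\}\quad\text{for all }t\in\R,\\
&T\text{ and }T^{-1}\text{ are $K$-Lipschitz},\qquad
 \|DT\|_{C^{1,\alpha}},\ \|D(T^{-1})\|_{C^{1,\alpha}}\leq K .
\end{aligned}\right.
\end{equation}
The second line spells out the $C^{2,\alpha}$ bound on the unbounded maps
$T$ and $T^{-1}$, as it is used in \cite[Section 2.3]{DXY}.

\medskip
{\bf Asymptotic assumptions on $\Omega$.} For the far field behavior
only, we assume that there are $C^{2,\alpha}$ domains
$S_\pm\subset\R^{n-1}$ such that, in the Hausdorff distance,
\begin{equation}\label{AA}
\cl{S_t}\to\cl{S_\pm}\qquad\text{as }t\to\pm\infty .
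\end{equation}

\medskip
{\bf Normalization.} Let $q_{cr}$ and $\rho_{cr}$ be the speed and the
density of the sonic state. We measure velocity, density and pressure in
the units $q_{cr}$, $\rho_{cr}$ and $\rho_{cr}q_{cr}^2$. Then $\rho=c=1$
at speed $1$, and subsonic means $|\nabla\varphi|<1$. A flow is
\emph{uniformly subsonic} if $\sup_\Omega|\nabla\varphi|<1$.

\begin{theorem}[Du--Xin--Yan]\label{main}
Let $\Omega$ satisfy \eqref{H}.

{\rm(i)} There is $M_0>0$, depending only on $\Omega$ and not on the
pressure law, such that for $0\leq m\leq M_0$ Problem \ref{op} has a
uniformly subsonic solution $\varphi\in C^\infty(\Omega)$ with
\[
\|\nabla\varphi\|_{C^{1,\alpha}(\cl\Omega)}\leq Cm .
\]
The constant $C$ depends only on $\Omega$ and the pressure law.

{\rm(ii)} For the given gas there is a critical flux
$M_c\leq\inf_t|S_t|$, depending only on $\Omega$, such that for
$0\leq m<M_c$ Problem \ref{op} has exactly one solution up to additive
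constants. It satisfies
\[
Q(m):=\sup_{\cl\Omega}|\nabla\varphi|<1 .
\]
The function $Q$ is continuous, maps $[0,M_c)$ onto $[0,1)$, and tends to
$1$ as $m\uparrow M_c$.

{\rm(iii)} If \eqref{AA} also holds and $0\leq m<M_c$, then there are
unique $q_\pm\in[0,1)$ with $\rho(q_\pm^2)q_\pm=m/|S_\pm|$, and
\[
\nabla\varphi(x',x_n)\to(0,\dots,0,q_\pm)\qquad
\text{as }x_n\to\pm\infty,\ \text{uniformly in }x'.
\]
\end{theorem}

\begin{remark}
In \cite{DXY} the upper bound in (ii) is written as $M_c\leq1$. This
presupposes a choice of the unit of length, since $M_c=|S|$ for a
cylinder $S\times\R$ (see Corollary \ref{cor-cyl}). If the unit is chosen
so that $\inf_t|S_t|\leq1$, then (ii) gives $M_c\leq1$.
\end{remark}

\begin{remark}
The proof gives a little more than \cite[Theorem 1.1]{DXY}. Uniqueness
holds among all weak solutions with $|\nabla\varphi|\leq1$, uniformly
subsonic or not, and $m\mapsto\nabla\varphi$ is a $C^1$ curve in
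$C^{1,\alpha}(\cl\Omega)$.
\end{remark}

Section \ref{sec-pre} contains the weak formulation and the quoted linear
results. In Section \ref{sec-small} we solve the linearized problem and
obtain flows with small flux. Uniqueness is proved in Section
\ref{sec-unique}. Section \ref{sec-crit} constructs $M_c$ and bounds it
from below, which completes (i) and (ii). Statement (iii) is proved in
Section \ref{sec-far}.

Throughout, $C^{k,\alpha}(\cl\Omega)$ consists of the functions or fields
whose global H\"older norm $\|\cdot\|_{k,\alpha}$ is finite, and
\[
\|F\|_*=\sup_{t\in\R}\|F\|_{L^2(\Omega\cap\{t<x_n<t+1\})} .
\]
The subscript ``loc'' refers to bounded subsets of $\Omega$, which may
reach the wall. A \emph{gradient} is a field $\nabla\psi$ with
$\psi\in H^1_{\rm loc}$. By Poincar\'e's inequality, weak
$L^2_{\rm loc}$ limits of gradients are gradients. Dependence on $\Omega$
includes dependence on $n$, $\alpha$ and $K$.

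\section{Preliminaries}\label{sec-pre}

\subsection{The momentum as a function of the velocity}
For $\xi\in\R^n$ with $|\xi|\leq1$, put $A(\xi)=\rho(|\xi|^2)\xi$.

\begin{lemma}\label{lem-A}
The matrix $DA(\xi)$ is symmetric, and
\begin{equation}\label{ell}
(1-|\xi|^2)I\leq DA(\xi)\leq 2I,\qquad
|DA(\xi)-\rho(0)I|\leq3|\xi|^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{bernoulli}, the derivative of $\rho$ with respect to the
squared speed is $\rho'=-\rho/(2c^2)$. Hence $\rho\geq1$ on $[0,1]$, and
$c\geq1$ there because $p''>0$. It follows that $\rho\leq\sqrt e<2$ and
$|\rho'|\leq1$ on $[0,1]$. All the claims can now be read off from
$DA(\xi)=\rho\,(I-c^{-2}\xi\otimes\xi)$.
\end{proof}

In particular, $q\mapsto\rho(q^2)q$ increases strictly from $0$ to $1$ on
$[0,1]$.

\subsection{Basic properties of $\Omega$ and the weak formulation}
We record three direct consequences of \eqref{H}. Any two points
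$x,y\in\Omega$ are joined in $\Omega$ by a path of length at most
$K^2|x-y|$. The domain is uniformly $C^{2,\alpha}$: in a ball of fixed
radius about any boundary point, it is one side of a graph with uniformly
bounded $C^{2,\alpha}$ norm. Finally, the sections are uniformly
bi-Lipschitz images of $B$, so there is $C_P=C_P(\Omega)$ such that, for
$\psi\in H^1_{\rm loc}$ and almost every $t$,
\begin{equation}\label{poincare}
\|\psi(\cdot,t)-\bar\psi(t)\|_{L^2(S_t)}
\leq C_P\|\nabla\psi(\cdot,t)\|_{L^2(S_t)},
\end{equation}
where $\bar\psi(t)$ is the mean of $\psi(\cdot,t)$ over $S_t$.

\begin{definition}
A \emph{test function} is a function $\chi\in H^1_{\rm loc}$ which equals
a constant $\chi_+$ for large $x_n$ and a constant $\chi_-$ for large
$-x_n$. For $m\in\R$, let $\Z_m$ be the set of fields $J\in L^2_{\rm loc}$
such that
\begin{equation}\label{weak}
\int_\Omega J\cdot\nabla\chi\,dx=m(\chi_+-\chi_-)
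\qquad\text{for all test functions }\chi .
\end{equation}
A \emph{flow with flux $m$} is a gradient $u$ with $|u|\leq1$ and
$A(u)\in\Z_m$.
\end{definition}

For $J\in C^1(\Omega)\cap C(\cl\Omega)$, the divergence theorem shows
that \eqref{weak} is equivalent to the three conditions $\Div J=0$,
$J\cdot\nu=0$ and $\int_{S_t}J_n\,dx'=m$. Thus
$A(\nabla\varphi)\in\Z_m$ is the weak form of the first three lines of
\eqref{nozzle}. For any $J\in\Z_m$, test functions $\chi(x_n)$ give the
flux condition for almost every $t$. Consequently,
\begin{equation}\label{fluxbound}
|m|<\inf_t|S_t|\qquad
\text{if there is a uniformly subsonic flow with flux }m .
\end{equation}

We shall need one field of unit flux. Let
\[
V=|B|^{-1}\,|\det DT|\,(DT)^{-1}e_n\in C^{1,\alpha}(\cl\Omega).
\]
Then $V\in\Z_1$, since the substitution $y=T(x)$ gives
\[
\int_\Omega V\cdot\nabla\chi\,dx
=|B|^{-1}\int_{\Cyl}\partial_{y_n}(\chi\circ T^{-1})\,dy
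=\chi_+-\chi_- .
\]

\subsection{Two theorems on linear elliptic equations}
In this subsection and in Section \ref{sec-lin}, $a=(a_{ij}(x))$ is a
measurable symmetric matrix with
\begin{equation}\label{a}
\lambda I\leq a\leq2I,\qquad 0<\lambda\leq1 .
\end{equation}

\begin{theorem}[Schauder estimates]\label{schauder}
{\rm(a)} Let $k\in\{0,1\}$ and $a,F\in C^{k,\alpha}(\cl\Omega)$. Let $v$
be a gradient with $\|v\|_*<\infty$ and
$\int_\Omega(av-F)\cdot\nabla\chi\,dx=0$ for all $\chi\in H^1(\Omega)$ of
bounded support. Then $v\in C^{k,\alpha}(\cl\Omega)$ and
\[
\|v\|_{k,\alpha}\leq C\big(\|v\|_*+\|F\|_{k,\alpha}\big),
\]
where $C$ depends only on $\Omega$, $\lambda$ and a bound for
$\|a\|_{k,\alpha}$.

{\rm(b)} Let $D$ be a uniformly $C^{2,\alpha}$ domain,
$a\in C^{0,\alpha}(\cl D)$ and $\nabla\psi\in C^{1,\alpha}(\cl D)$. If
$a_{ij}\partial_{ij}\psi=0$ in $D$ and $\partial_\nu\psi=0$ on
$\partial D$, then
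\[
\|\nabla\psi\|_{1,\alpha}\leq C\|\nabla\psi\|_\infty ,
\]
where $C$ depends only on $n$, $\alpha$, $\lambda$, the $C^{2,\alpha}$
constants of $D$ and a bound for $\|a\|_{0,\alpha}$.
\end{theorem}

These are the usual local interior and boundary results, applied in each
ball of a fixed radius to the potential minus its mean over that ball.
See \cite[Chapters 6 and 8]{GT} for the interior and
\cite[Section 6.7]{GT} for the boundary estimate in (b). The boundary
result in (a) is classical too; a convenient statement covering both
values of $k$ is the unweighted case of \cite[Theorem 1.1]{TTV}.

\begin{theorem}[Liouville theorem, \cite{Moser}]\label{liouville}
If $a$ satisfies \eqref{a} in $\R^n$, then every bounded weak solution of
$\Div(a\nabla f)=0$ in $\R^n$ is constant.
\end{theorem}

\section{Existence of subsonic flows with small mass flux}
\label{sec-small}

\subsection{A weighted estimate}
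For $\eps>0$ and $t\in\R$, put
\[
w(x_n)=e^{-\eps|x_n-t|},\qquad \|F\|_w^2=\int_\Omega w|F|^2\,dx .
\]
Summing over slabs of unit length, we see that
\begin{equation}\label{equiv}
e^{-\eps}\|F\|_*^2\leq\sup_t\|F\|_w^2
\leq\frac{2}{1-e^{-\eps}}\|F\|_*^2 .
\end{equation}

\begin{lemma}\label{lem-weight}
Let $J\in\Z_0$ and let $v$ be a gradient, with $\|J\|_*$ and $\|v\|_*$
finite. Then
\[
\Big|\int_\Omega wJ\cdot v\,dx\Big|\leq\eps C_P\|J\|_w\|v\|_w .
\]
\end{lemma}

\begin{proof}
Write $v=\nabla\psi$. For $\delta>0$, the Lipschitz function
$\eta=(w-\delta)^+$ of $x_n$ has compact support, and $|\eta'|\leq\eps w$.
Therefore
\[
\chi=\eta\psi-\int_0^{x_n}\eta'(s)\bar\psi(s)\,ds
\]
is a test function, with
$\nabla\chi=\eta v+\eta'(\psi-\bar\psi)e_n$. By \eqref{weak} with $m=0$,
the Cauchy--Schwarz inequality and \eqref{poincare},
\[
\Big|\int_\Omega\eta J\cdot v\,dx\Big|
=\Big|\int_\Omega\eta'(\psi-\bar\psi)J_n\,dx\Big|
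\leq\eps C_P\|J\|_w\|v\|_w .
\]
Let $\delta\to0$ and use dominated convergence.
\end{proof}

\subsection{The linear problem}\label{sec-lin}

\begin{proposition}\label{prop-lin}
Let $a$ satisfy \eqref{a} in $\Omega$, and let $\|F\|_*<\infty$. There is
exactly one gradient $v$ with
\begin{equation}\label{lin}
\|v\|_*<\infty,\qquad av-F\in\Z_0 .
\end{equation}
If $a,F\in C^{k,\alpha}(\cl\Omega)$ with $k\in\{0,1\}$, then
$\|v\|_{k,\alpha}\leq C\|F\|_{k,\alpha}$, where $C$ depends only on
$\Omega$, $\lambda$ and $\|a\|_{k,\alpha}$.
\end{proposition}

\begin{proof}
Let $v$ satisfy \eqref{lin}. Lemma \ref{lem-weight} with $J=av-F$ and
$\eps=\lambda/(4C_P)$ gives
\[
\lambda\|v\|_w^2\leq\int_\Omega w\,av\cdot v\,dx
\leq\|F\|_w\|v\|_w+\frac\lambda4\big(2\|v\|_w+\|F\|_w\big)\|v\|_w .
\]
Hence $\|v\|_w\leq3\lambda^{-1}\|F\|_w$ for every $t$, and by
\eqref{equiv}
\begin{equation}\label{uloc}
\|v\|_*\leq C(\Omega,\lambda)\|F\|_* .
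\end{equation}
This proves the uniqueness and, together with Theorem \ref{schauder}(a),
the H\"older estimate.

For the existence, let $F_j=F\,1_{\{|x_n|<j\}}\in L^2(\Omega)$. The
gradients in $L^2(\Omega)$ form a Hilbert space with the inner product
$\int_\Omega av\cdot g\,dx$. By the Riesz theorem it contains an element
$v_j$ with $\int_\Omega(av_j-F_j)\cdot g\,dx=0$ for all gradients
$g\in L^2(\Omega)$. In particular $av_j-F_j\in\Z_0$, so
$\|v_j\|_*\leq C\|F\|_*$ by \eqref{uloc}. A subsequence converges weakly
in $L^2_{\rm loc}$. The limit satisfies \eqref{lin}, because the gradient
of a test function has bounded support.
\end{proof}

When $a=I$, we write $v=PF$. Thus $P$ is a linear projection onto the
gradients, and $PF=0$ if and only if $F\in\Z_0$. It is bounded on
$C^{0,\alpha}(\cl\Omega)$ and on $C^{1,\alpha}(\cl\Omega)$, and depends
only on $\Omega$.

\subsection{Local solvability of the nonlinear problem}
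Let $X$ be the Banach space of all gradients in
$C^{1,\alpha}(\cl\Omega)$, and consider its open subset
\[
U=\{u\in X:\|u\|_\infty<1\}.
\]
A field $u\in U$ is a flow with flux $m$ if and only if
$A(u)-mV\in\Z_0$, that is,
\begin{equation}\label{Phi}
\Phi(u):=PA(u)=m\,PV .
\end{equation}
Its potential $\varphi$ is then a classical solution of
\eqref{nozzle}, and satisfies
\begin{equation}\label{nondiv}
a_{ij}\partial_{ij}\varphi=0\ \text{ in }\Omega,\qquad
\partial_\nu\varphi=0\ \text{ on }\partial\Omega,\qquad a=DA(u).
\end{equation}
Repeated use of interior Schauder regularity \cite[Theorem 6.17]{GT}
gives $\varphi\in C^\infty(\Omega)$.

\begin{proposition}\label{prop-open}
Let $u_0\in U$ be a flow with flux $m_0$. There is a $C^1$ curve
$m\mapsto u(m)\in U$, defined for $m$ near $m_0$, such that $u(m_0)=u_0$
and $u(m)$ is a flow with flux $m$.
\end{proposition}

\begin{proof}
The map $A$ is smooth on the closed unit ball and
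$C^{1,\alpha}(\cl\Omega)$ is a Banach algebra. By Taylor's formula,
$\Phi:U\to X$ is therefore of class $C^1$, and $D\Phi(u_0)v=P(av)$ with
$a=DA(u_0)\in C^{1,\alpha}(\cl\Omega)$. By \eqref{ell}, $a$ satisfies
\eqref{a} with $\lambda=1-\|u_0\|_\infty^2$. For $F\in X$, the equation
$P(av)=F$ means $av-F\in\Z_0$. So $D\Phi(u_0)$ is an isomorphism of $X$
by Proposition \ref{prop-lin}. Apply the inverse function theorem to
\eqref{Phi}.
\end{proof}

Starting from $u_0=0$ and $m_0=0$, we obtain uniformly subsonic flows
with $\|u(m)\|_{1,\alpha}\leq Cm$ for all small $m\geq0$. This is
statement (i), except for the assertion that $M_0$ is independent of the
pressure law. That is checked in Section \ref{sec-M0}.

\section{Uniqueness of the subsonic flow}\label{sec-unique}

\begin{theorem}\label{unique}
Let $u$ and $\tilde u$ be flows with the same flux, and suppose that
$\theta=\|u\|_\infty<1$. Then $u=\tilde u$.
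\end{theorem}

\begin{proof}
Put $u_s=su+(1-s)\tilde u$ and $a=\int_0^1DA(u_s)\,ds$. Then
\[
a(u-\tilde u)=A(u)-A(\tilde u)\in\Z_0 .
\]
Since $1-|u_s|^2\geq1-|u_s|\geq s(1-\theta)$, \eqref{ell} shows that $a$
satisfies \eqref{a} with $\lambda=(1-\theta)/2$. Proposition
\ref{prop-lin} with $F=0$ gives $u-\tilde u=0$.
\end{proof}

\begin{corollary}\label{cor-cyl}
Let $\Omega=S\times\R$ satisfy \eqref{H}. A uniformly subsonic flow with
flux $m\geq0$ exists if and only if $m<|S|$. It equals $qe_n$, where
$q\in[0,1)$ is the unique solution of $\rho(q^2)q=m/|S|$.
\end{corollary}

\begin{proof}
The condition is necessary by \eqref{fluxbound}. If it holds, then $qe_n$
is such a flow, and Theorem \ref{unique} excludes any other.
\end{proof}

\section{Existence of the critical mass flux}\label{sec-crit}

\subsection{An a priori estimate}

\begin{lemma}\label{lem-apriori}
For each $\theta<1$ there is a constant $C_\theta$, depending only on
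$\theta$, $\Omega$ and the pressure law, such that every flow $u\in U$
with $\|u\|_\infty\leq\theta$ satisfies
\[
\|u\|_{1,\alpha}\leq C_\theta\|u\|_\infty .
\]
\end{lemma}

\begin{proof}
It suffices to bound $\|\nabla u\|_\infty$ uniformly over all such flows.
Indeed, $DA(u)$ is then bounded in $C^{0,\alpha}(\cl\Omega)$, and Theorem
\ref{schauder}(b) applies to \eqref{nondiv} with $\lambda=1-\theta^2$.

Suppose that $\Lambda_j=\|\nabla u_j\|_\infty\to\infty$ for a sequence of
such flows. Choose $x_j\in\Omega$ with
$|\nabla u_j(x_j)|\geq\Lambda_j/2$, and set
\[
v_j(y)=u_j(x_j+y/\Lambda_j),\qquad y\in D_j=\Lambda_j(\Omega-x_j).
\]
Each $v_j$ is a gradient, tangent to $\partial D_j$, with
\[
\Div A(v_j)=0,\qquad |v_j|\leq\theta,\qquad |\nabla v_j|\leq1,\qquad
|\nabla v_j(0)|\geq\tfrac12 .
\]
The dilated domains $D_j$ are uniformly $C^{2,\alpha}$ with constants
independent of $j$, and $v_j$ is $K^2$-Lipschitz. So $DA(v_j)$ is bounded
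in $C^{0,\alpha}(\cl{D_j})$, and Theorem \ref{schauder}(b) bounds $v_j$
in $C^{1,\alpha}(\cl{D_j})$. Extend the $v_j$ to $\R^n$ with bounded
$C^{1,\alpha}$ norms.

The curvatures of $\partial D_j$ tend to zero. Along a subsequence, $D_j$
therefore converges locally to a domain $D$ which is $\R^n$ or a
half-space, with $0\in\cl D$, and $v_j\to v$ in $C^1$ on compact sets. In
$\cl D$ we have $v=\nabla\psi$ with $\psi\in C^2(\cl D)$, and
\[
\Div A(\nabla\psi)=0,\qquad|\nabla\psi|\leq\theta,\qquad
\partial_\nu\psi|_{\partial D}=0,\qquad|\nabla^2\psi(0)|\geq\tfrac12 .
\]
If $D$ is a half-space, extend $\psi$ from $D$ to $\R^n$ by even
reflection. The extension is $C^2$, because $\partial_\nu\psi$ and its
tangential derivatives vanish on $\partial D$. It solves the same
equation, because $A$ commutes with orthogonal maps.

In both cases $\psi$ is now a solution in all of $\R^n$. Differentiating
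the equation, we find that each bounded function $\partial_i\psi$ is a
weak solution of
\[
\Div\big(DA(\nabla\psi)\nabla\partial_i\psi\big)=0\qquad\text{in }\R^n .
\]
By \eqref{ell} and Theorem \ref{liouville}, $\nabla\psi$ is constant.
This contradicts $|\nabla^2\psi(0)|\geq\frac12$.
\end{proof}

\subsection{Proof of statement (ii)}
Let $\mathcal I$ be the set of all $m\in\R$ for which $U$ contains a flow
with flux $m$. By Theorem \ref{unique} there is no other flow with this
flux; we call it $u_m$. By Proposition \ref{prop-open}, $\mathcal I$ is
open and $m\mapsto u_m\in X$ is of class $C^1$. In particular,
$Q(m)=\|u_m\|_\infty$ is continuous. Also $0\in\mathcal I$ and $Q(0)=0$,
while $\inf_t|S_t|\notin\mathcal I$ by \eqref{fluxbound}. Hence
\[
M_c=\min\big([0,\infty)\setminus\mathcal I\big)
\]
is well defined, $0<M_c\leq\inf_t|S_t|$, and
$[0,M_c)\subset\mathcal I$.

Suppose that $Q(m_j)\leq\theta<1$ for some sequence $m_j\uparrow M_c$. By
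Lemma \ref{lem-apriori} the fields $u_{m_j}$ are bounded in $X$. By the
Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly to
some $u\in X$ with $\|u\|_\infty\leq\theta$. Passing to the limit in
\eqref{weak}, we get $A(u)\in\Z_{M_c}$. Thus $M_c\in\mathcal I$, a
contradiction. Therefore $Q(m)\to1$ as $m\uparrow M_c$, and $Q$ maps
$[0,M_c)$ onto $[0,1)$ by the intermediate value theorem. \qed

\subsection{Completion of the proof of statement (i)}\label{sec-M0}
Put $N(\xi)=\rho(0)\xi-A(\xi)$. For $0\leq m<M_c$, equation \eqref{Phi}
reads
\[
\rho(0)u_m=m\,PV+PN(u_m).
\]
By \eqref{ell}, $N$ is $3Q(m)^2$-Lipschitz on the ball $|\xi|\leq Q(m)$.
Since $N(0)=0$ and $\rho(0)\geq1$, it follows that
\[
\|u_m\|_{0,\alpha}\leq C_0\big(m+Q(m)^2\|u_m\|_{0,\alpha}\big),
\]
where $C_0\geq1$ depends only on $\Omega$. With
$\theta_0=(2C_0)^{-1/2}<1$ we conclude that
\begin{equation}\label{small}
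Q(m)\leq\|u_m\|_{0,\alpha}\leq2C_0m\qquad
\text{whenever }Q(m)\leq\theta_0 .
\end{equation}
Define $M_0=\theta_0/(2C_0)$, which depends only on $\Omega$. By (ii)
there is a smallest $m_1\in(0,M_c)$ with $Q(m_1)=\theta_0$, and
\eqref{small} gives $m_1\geq M_0$. So for $0\leq m\leq M_0$ the flow
$u_m$ exists and $Q(m)\leq\theta_0$. Lemma \ref{lem-apriori} and
\eqref{small} yield $\|u_m\|_{1,\alpha}\leq2C_0C_{\theta_0}m$. The
potential is smooth in $\Omega$, as noted after \eqref{nondiv}. \qed

\section{Behavior of the subsonic flow at the far fields}\label{sec-far}

\begin{proof}[Proof of statement {\rm(iii)}]
The two ends are treated alike. Fix $m\in[0,M_c)$ and any sequence
$t_j\to+\infty$, and define on $\cl\Cyl$
\[
G_j(y)=T^{-1}(y+t_je_n)-t_je_n,\qquad
v_j(y)=u_m\big(T^{-1}(y+t_je_n)\big).
\]
The points $G_j(0)$ are bounded by \eqref{AA}. By \eqref{H} and since
$u_m\in X$, along a subsequence $G_j\to G$ in $C^2$ and $v_j\to v$
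uniformly on compact subsets of $\cl\Cyl$. The map $G$ is bi-Lipschitz,
preserves the last coordinate, and has $\|DG\|_{1,\alpha}\leq K$. As
\[
G_j(\cl B\times\{s\})=\cl{S_{s+t_j}}\times\{s\},
\]
\eqref{AA} shows that the image of $G$ is $\cl{S_+}\times\R$. Thus the
cylinder $S_+\times\R$ satisfies the basic assumptions, with $G^{-1}$ in
place of $T$.

In the variable $y$, the fact that $u_m$ is a flow with flux $m$ says
that $(DG_j)^{\mathsf T}v_j$ is a gradient on $\Cyl$ and that
\[
\int_{\Cyl}(DG_j)^{-1}A(v_j)\cdot\nabla\chi\;|\det DG_j|\,dy
=m(\chi_+-\chi_-)
\]
for all test functions $\chi$ on $\Cyl$. Both properties pass to the
limit. Hence $v\circ G^{-1}$ is a flow with flux $m$ in $S_+\times\R$,
and $|v|\leq Q(m)<1$. By Corollary \ref{cor-cyl}, $m<|S_+|$, the speed
$q_+$ is well defined, and $v=q_+e_n$. The uniform convergence of $v_j$
on $\cl B\times\{0\}$ now gives
\[
\sup_{x'\in S_{t_j}}|u_m(x',t_j)-q_+e_n|\to0
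\]
along the subsequence. Since the sequence $t_j$ was arbitrary, (iii)
follows, and Theorem \ref{main} is proved.
\end{proof}

\end{document}
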